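# From Unbounded Histories to Finite-State Agents: Time-Optimal Computation in Anonymous Dynamic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deterministic computation by anonymous agents in a dynamic network of unknown size $n$. With unbounded memory, every computable function of the inputs can be computed in $2n-2$ rounds, and this is optimal. The best known finite-state algorithm needs $2n^2+n$ rounds, and Viglietta asked whether finite memory can be had at a linear cost in time. We show that it can be had at no cost: we give an algorithm that stabilizes in $2n-2$ rounds and uses polynomially many bits. For networks that are connected only over every $\tau$ consecutive rounds, with $\tau$ unknown, we give a finite-state algorithm that stabilizes in $O(\tau n\log\log 4\tau)$ rounds. The previous bound was $\tau(2n^2+n)$. Both algorithms also work in directed networks.

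## 1. Introduction

A basic question in distributed computing is what identical agents can compute when they have no identifiers and no knowledge of the network. A second question is how much time and memory they need. For static networks there are universal algorithms, which compute everything that can be computed [BV02]. In a dynamic network the links may change in every round [KLO10], and the methods for static networks do not apply.

Without a leader, the agents cannot determine their number $n$, and they cannot know when the computation is over. They can compute the fraction of agents that hold each input, in the sense that their outputs eventually *stabilize* on these fractions. The computable functions are exactly the functions of these fractions [DV23] (see [HOT11] for static networks). An algorithm that computes the fractions is therefore called *universal*. The best known special case is average consensus. The classical algorithms for it average repeatedly, and either use unbounded precision or leave a quantization error [NOOT09].

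Di Luna and Viglietta introduced history trees and gave a universal algorithm that stabilizes in $2n-2$ rounds in every network that is connected in each round [DV22, DV23]. Viglietta extended it to directed networks in which agents learn their outdegree. He also showed that no algorithm stabilizes in $2n-3$ rounds in all networks [Vig24]. If the network is connected only over every $\tau$ consecutive rounds, the algorithm takes $\tau(2n-2)$ rounds, and there is a lower bound of $\tau(2n-6)$ [DV23].

These algorithms record the whole past, so their memory grows forever, even in a network of two agents. An algorithm is *finite-state* if its memory is bounded by a function of $n$ and $\tau$. If $n$ and $\tau$ are known, it is enough to keep the last $\tau(2n-2)$ rounds [DV24]. With a unique leader in a connected network the agents can even terminate, in $2n-1$ rounds [DV26]. The difficult case is that of no leader and unknown size. An agent then never knows whether what it is about to discard will be needed.

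For this case Di Luna and Viglietta gave a finite-state universal algorithm for undirected networks [DV24]. Agents suspend their updates when they agree with their neighbors and resume when they see a disagreement. The algorithm needs no knowledge of $n$ or $\tau$ and stabilizes in $\tau(2n^2+n)$ rounds. To our knowledge this is the best bound to date. Viglietta asked whether connected undirected networks have a finite-state universal algorithm with an overhead of only $O(n)$ rounds [Vig24, Open Problem 8].

We answer this question and show that no overhead is needed. Our first algorithm stabilizes in $2n-2$ rounds in every connected network, directed or undirected, and uses $O(n^5\log n)$ bits (Theorem 3.8). It thus matches the lower bound for algorithms with unbounded memory. If $\tau$ is known, the same algorithm stabilizes in $\tau(2n-2)$ rounds. Our second algorithm knows neither $n$ nor $\tau$. It stabilizes in $O(\tau n\log\log 4\tau)$ rounds and uses polynomial memory (Theorem 4.5). This is linear in $n$ for every $\tau$.

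The unbounded algorithm is fast because every round either determines the answer or increases the number of distinguishable agents, and this number is at most $n$. Forgetting breaks this argument, as it makes agents indistinguishable again. We let an agent forget only after it has recently heard from enough differently named agents. We then show that the adversary has to pay for premature forgetting. In every round in which it keeps a group of agents ignorant, it must distinguish one more agent from the rest. These distinctions make up for everything that the group forgets.

We use several known techniques. Views and the equations obtained from a round without branching come from [DV22, DV23, Vig24]. Truncating views and suspending updates upon agreement come from [DV24]. Our timers are logical clocks [Lam78], and periods that grow until they exceed an unknown diameter are used in [CP22]. We also replace fixed indices by ranks in the order of age, which shift when older items are erased. This device is used for the nodes of compact Safra trees in [Pit07]. The new ingredients are the rule for forgetting, the count that justifies it, and the way in which agents give up the round number and recover it.

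## 2. Anonymous Dynamic Networks

A *network* on a set $V$ of $n$ agents is a sequence $G_1,G_2,\ldots$ of directed multigraphs on $V$. An undirected edge is a pair of opposite arcs. The network is *$\tau$-connected* if the union of every $\tau$ consecutive graphs is strongly connected. It is *connected* if it is $1$-connected.

Every agent has an input, which determines its state at time $0$. Round $t$ leads from time $t-1$ to time $t$. In this round every agent $v$ sends its state along all its outgoing arcs in $G_t$. It then computes its new state from its old state, the multiset of states it received, and its outdegree $d_v(t)$. In an undirected network the outdegree is the number of messages received, so this is the model of [DV24]. In a directed network it is the model of *late outdegree awareness* of [Vig24]. All agents run the same deterministic algorithm, and the output of an agent is a function of its state.

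An algorithm is *universal and stabilizes in $T$ rounds* if, at every time $t\ge T$, every agent outputs the fraction of agents that hold each input. The *default output* of an agent gives fraction $1$ to its own input. As in [DV24], the memory bounds assume a fixed input alphabet and arc multiplicities polynomial in $n$. Logarithms are to base $2$, and $[s,r]$ and $(s,r)$ denote intervals of integers.

The *sources* of $v$ in round $t$ are $v$ and its in-neighbors in $G_t$. We say that $(w,s)$ *reaches* $(v,t)$ if there are agents $w=v_s,\ldots,v_t=v$ such that $v_{i-1}$ is a source of $v_i$ in round $i$, for all $s<i\le t$. In every $\tau$ consecutive rounds, some arc enters and some arc leaves each nonempty proper subset of $V$. This gives the following fact.

**Claim 2.1.** *In a $\tau$-connected network, $(w,s)$ reaches $(v,t)$ whenever $t\ge s+\tau(n-1)$.* ∎

Agents compute their outputs by counting messages. A *balance system* consists of a finite nonempty set $X$, an input for each member of $X$, and nonnegative integers $d_\eta$ and $e_{\xi\eta}$ for $\xi,\eta\in X$. We think of $X$ as a set of classes of agents. Each agent of class $\eta$ sends $d_\eta$ messages, and each agent of class $\xi$ receives $e_{\xi\eta}$ messages from class $\eta$. The system is *solvable* if two conditions hold:

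- the digraph with an arc from $\eta$ to $\xi$ whenever $e_{\xi\eta}>0$ is strongly connected;
- there is a positive vector $x$ with $d_\eta x_\eta=\sum_\xi e_{\xi\eta}x_\xi$ for all $\eta$.

**Claim 2.2.** *Let $x$ be a positive solution of a solvable system. If $d_\eta y_\eta\ge\sum_\xi e_{\xi\eta}y_\xi$ for all $\eta$, then $y$ is a multiple of $x$.*

*Proof.* Let $\mu=\min_\eta y_\eta/x_\eta$. The vector $y'=y-\mu x$ is nonnegative, has a zero coordinate, and satisfies the same inequalities. If $y'_\eta=0$ and $e_{\xi\eta}>0$, then $y'_\xi=0$. Strong connectivity gives $y'=0$. ∎

In particular, $x$ is unique once we require that its coordinates sum to $1$. The *estimate* of a solvable system gives each input the sum of the $x_\xi$ over the classes $\xi$ with that input.

## 3. Finite-State Computation in Connected Networks

Throughout this section the network is connected. We first recall the unbounded algorithm, in a form that allows views to start at any time. We then show how to bound the memory without slowing the algorithm down.

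### 3.1. Di Luna and Viglietta's Construction

Suppose that at every time $t$ each agent $v$ has a *name* $\nu_v(t)$ that determines its input. The *view* of $v$ over the interval $[s,r]$ is defined by $W_v(s,s)=\nu_v(s)$ and, for $r>s$,

$$W_v(s,r)=\bigl(W_v(s,r-1),\ d_v(r),\ \{\!\{W_w(s,r-1) : w\to v\text{ is an arc of }G_r\}\!\}\bigr).$$

Its *leaves* are the names $\nu_w(s)$ for which $(w,s)$ reaches $(v,r)$. Let $P(s,r)=\{W_v(s,r):v\in V\}$. A view determines its first component, so $|P(s,r)|\ge|P(s,r-1)|$. For $s<r$, we call $[s,r]$ *steady* if equality holds.

Let $s<r$. A nonempty set $X$ of views over $[s,r]$ is a *certificate* if the following conditions hold.

- The members of $X$ have distinct first components.
- Every view in the third component of a member is the first component of some member.
- The following balance system is solvable: $d_\eta$ is the second component of $\eta$, and $e_{\xi\eta}$ is the multiplicity of the first component of $\eta$ in the third component of $\xi$.

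**Claim 3.1** ([DV23, Vig24]). *If $[s,r]$ is steady, then $P(s,r)$ is a certificate. Whenever $P(s,r)$ is a certificate, its estimate is correct.*

*Proof.* The first condition holds for $P(s,r)$ exactly when $[s,r]$ is steady, and the second always holds. Suppose that the first holds, and let $y_\xi>0$ be the number of agents with view $\xi$. Counting in two ways the messages sent in round $r$ by the agents with view $\eta$ gives $d_\eta y_\eta=\sum_\xi e_{\xi\eta}y_\xi$. The digraph of the system is a quotient of $G_r$, so it is strongly connected. Hence the system is solvable, and $y$ is its solution up to scaling. ∎

In the unbounded algorithm the names are the inputs. Each agent collects all the views over the intervals $[0,r]$ that reach it, and outputs the estimate of its earliest certificate. If the inputs are not all equal then $|P(0,0)|\ge2$, so $[0,r]$ is steady for some $r\le n-1$. By time $2n-2$ every agent knows $P(0,r')$ for all $r'\le n-1$, and its output is correct.

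### 3.2. From Unbounded to Bounded Memory

The idea is as follows. At certain times $c$, called checkpoints, an agent that has seen few names may take a *badge*. The badge lists the names from time $c/2$ that the agent has heard of. As long as the agent hears only from holders of the same badge, it keeps its name. If this goes on until time $2c$, it may start to forget the times after $c/2$. It forgets up to a time $h$ only if it has heard of as many names from time $h$ as its badge lists. If all agents take the same badge, their names never change again and each agent keeps only a short window of recent rounds. Otherwise the badge loses a holder in every round.

We first describe an algorithm that is given the round number for free. It maintains a bit $\kappa$, which marks the agents that will actually know the round number. At the end of the section we implement the algorithm without this help.

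The *checkpoints* are $4,16,64,\ldots$.

**Definition 3.2.** The *record* of agent $v$ at time $t$ has the following components.

- A name $\nu_v(t)$.
- Possibly a *badge* $(c,X)$, where $c$ is a checkpoint and $X$ is a set of names.
- A number $z_v(t)$ and a bit $\kappa_v(t)$. The agent is *timed* if $\kappa_v(t)=1$.
- A set $L_v(t)\subseteq[0,t-1]$ of *lost* times. An interval $[s,r]\subseteq[0,t]$ is *intact* if it contains no lost time.
- The view $W_v(s,t)$ for every intact $[s,t]$, and a set $K[s,r]$ of views for every intact $[s,r]$.

At time $0$ the name is the pair of $0$ and the input, and $K[0,0]$ contains just this name. There is no badge, $z=0$, $\kappa=1$ and $L=\emptyset$. In round $t$, agent $v$ performs the following steps.

1. **Merge.** Let $L$ be the union of the sources' sets of lost times. For every intact $[s,r]$ with $r<t$, let $K[s,r]$ be the union of the sources' sets $K[s,r]$. For every intact $[s,t]$ with $s<t$, compute $W_v(s,t)$ and let $K[s,t]=\{W_v(s,t)\}$. Let $\kappa$ be the maximum of the sources' bits. Let $z=t-1$ if some source holds a badge, and otherwise let $z$ be the maximum of the sources' values.

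2. **Rest or rename.** If all sources, including $v$, hold the same badge, then $v$ *rests*: it keeps its name and its badge. Otherwise $v$ is *renamed*, as follows.
   - It drops its badge, if it has one.
   - If $t$ is a checkpoint, $\kappa=1$, $z<t/4$ and $|K[t/2,t/2]|\le t/2$, then it takes the badge $(t,K[t/2,t/2])$.
   - Its new name consists of $t$, its old name, its new badge if any, the number $z$, and the list of the views $W_v(s,t)$ computed in step 1, indexed by $s$.

   In both cases let $W_v(t,t)=\nu_v(t)$ and $K[t,t]=\{\nu_v(t)\}$.

3. **Forget.** Suppose that $v$ rests with badge $(c,X)$. Let $h\in[2c,t]$ be the largest time, if there is one, such that $[h,h]$ is intact and $|K[h,h]|\ge|X|$. Add the interval $(c/2,h)$ to $L$ and erase the data of all intervals that are no longer intact. We say that $v$ *forgets with horizon $h$*.

4. **Release the clock.** Call $v$ *dormant* if it holds a badge $(c,X)$ and $c/2+1\in L$. If $v$ is dormant, set $\kappa=0$.

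5. **Output.** Among the intact intervals $[s,r]$ with $s<r$ for which $K[s,r]$ is a certificate, take the one with least $r$, and then with least $s$. Output its estimate. If there is no such interval, give the default output.

The next claim collects the invariants. Parts (1) and (2) also show that the steps are well defined.

**Claim 3.3.**

1. *For every intact $[s,r]$, the set $K[s,r]$ of $v$ at time $t$ is $\{W_w(s,r) : (w,r)\text{ reaches }(v,t)\}$.*
2. *The number $z_v(t)$ is the last time $t'<t$ such that $(w,t')$ reaches $(v,t)$ for some $w$ that holds a badge at time $t'$. It is $0$ if there is no such time. After step 1, all lost times are smaller than $z_v(t)$.*
3. *Let $v$ hold the badge $b=(c,X)$ at time $t$. If $s\ge c$ and $(w,s)$ reaches $(v,t)$, then $w$ holds $b$ at time $s$. The set $L_v(t)$ consists of a subset of $[0,c/4)$ and, if $v$ is dormant, of an interval $(c/2,h)$ with $2c\le h\le t$. Agent $v$ is timed if and only if it is not dormant.*
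4. *The name $\nu_v(t)$ determines the name and the badge of $v$ at every time $t'\le t$.*

*Proof.* An interval that ends before $t$ and is intact for $v$ after step 1 is intact for all its sources. This gives (1) by induction on $t$.

The first part of (2) also follows by induction. A time that is lost after step 1 was forgotten at some time $t'<t$ by a badge holder $w$ such that $(w,t')$ reaches $(v,t)$. The forgotten time is smaller than $t'$, and $t'\le z_v(t)$.

For (3), the badge $b$ can be taken only in round $c$. In every later round a holder rests, so all its sources hold $b$. At time $c$ the lost times of a holder are smaller than $c/4$, by (2). Afterwards a holder gains only the lost times of other holders and intervals added in step 3. It is timed when it takes $b$, and it loses its bit only by becoming dormant. It then stays dormant as long as it holds $b$.

For (4), a name contains all earlier names of the agent, each with its time of creation and its badge. The name and the badge change only upon renaming. ∎

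Let $N(t)=|P(t,t)|$ be the number of different names at time $t$. By (4), agents with different names keep different names forever. In particular, $N$ is nondecreasing.

Let $H_b(t)$ be the set of holders of the badge $b$ at time $t$. A badge $b$ taken at checkpoint $c$ is *final* if $H_b(c)=V$, and *partial* otherwise. A final badge is held by all agents forever. We write $c^*$ for its checkpoint, and set $c^*=\infty$ if there is no final badge.

**Claim 3.4.** *A partial badge $b=(c,X)$ loses a holder in every round after $c$, as long as it has holders. If $c\le t\le t'$ and the agents of $H_b(t')$ have at least $k\ge1$ different names at time $t'$, then the agents of $H_b(t)$ have at least $t'-t+k$ different names at time $t'$.*

*Proof.* In every round some arc enters the set of holders, and its head drops the badge. Choose one agent that drops $b$ in each of the rounds $t+1,\ldots,t'$. By Claim 3.3(4), the names of these agents at time $t'$ differ from each other and from the names of the agents in $H_b(t')$. ∎

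We now prove that forgetting does not delay the answer. Call an interval *safe* if no agent ever loses a time in it.

**Claim 3.5.** *If the inputs are not all equal, then there is a safe steady interval $[s,r]$ with $r\le n-1$.*

*Proof.* Suppose that there is none. We first observe that

$$\text{if } N(s)\ge s+2 \text{ and } [s,t] \text{ is safe, then } |P(s,t)|\ge t+2. \tag{$*$}$$

This holds for $t=s$. For $t>s$, induction gives $n\ge|P(s,t-1)|\ge t+1$, so $t\le n-1$. By our assumption $[s,t]$ is then not steady, and hence $|P(s,t)|\ge t+2$.

The main step is to show that *every horizon $h$ with which an agent forgets satisfies $N(h)\ge h+2$*. This suffices. Indeed, all horizons are then at most $n-2$. Let $s$ be the largest horizon, or $0$ if there is none. We have $N(s)\ge s+2$, where for $s=0$ we use that the inputs are not all equal. All lost times are smaller than $s$. So $(*)$ applies to every $t\ge s$, which contradicts $|P(s,t)|\le n$.

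We prove the main step by induction on the checkpoint of the badge. Suppose that a holder of $b=(c,X)$ forgets with horizon $h$. Put

$$m=c/2,\qquad q=c/4,\qquad k=|X|,\qquad H=H_b(c).$$

Note that $1\le k\le m$. We show below that

$$\text{the agents outside } H \text{ have at least } c+2-k \text{ different names at time } c. \tag{$**$}$$

Given $(**)$, the badge $b$ is partial. By the test in step 3 and Claim 3.3(1,3), the agents of $H_b(h)$ have at least $k$ different names at time $h$. By Claim 3.4, the agents of $H$ have at least $h-c+k$ different names at time $h$. These differ from the names of the agents outside $H$, by Claim 3.3(4). Therefore

$$N(h)\ge(c+2-k)+(h-c+k)=h+2.$$

It remains to prove $(**)$. There is no checkpoint strictly between $q$ and $c$. We distinguish two cases.

*Case 1: some agent holds a badge $b'$ at time $m$.* The checkpoint of $b'$ is at most $q$. The badge $b'$ is partial, since $b$ is taken later. By Claim 3.4, the agents of $H_{b'}(q)$ have at least $m-q+1=q+1$ different names at time $m$, and hence also at time $c$.

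For $t\in[q,c]$, let $A(t)$ be the set of agents $v$ such that $(w,q)$ reaches $(v,t)$ for some $w$ that holds a badge at time $q$. An agent that holds a badge at a time in $[q,c)$ already holds it at time $q$. So for $t\in(q,c]$, Claim 3.3(2) gives that $v\in A(t)$ if and only if $z_v(t)\ge q$.

The agents of $H$ have $z<q$ at time $c$, so $A(c)$ is disjoint from $H$. Thus every $A(t)$ is a nonempty proper subset of $V$, and for every $t\in(q,c]$ there is an agent $v_t\in A(t)\setminus A(t-1)$.

The agent $v_t$ holds no badge at time $q$, so it is renamed in every round of $(q,c]$. Its name at time $c$ therefore records its value of $z$ in all these rounds, and $t$ is the first of them in which $z\ge q$. Hence the agents $v_t$ have $c-q$ different names at time $c$. These differ from the names of the agents of $H_{b'}(q)$, which hold a badge at time $q$. All these agents lie in $A(c)$, and so outside $H$. This gives $(q+1)+(c-q)=c+1\ge c+2-k$ names.

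*Case 2: no agent holds a badge at time $m$.* Let $s$ be the largest horizon used with a checkpoint smaller than $c$, or $0$ if there is none. By the induction hypothesis $s$ exists and $N(s)\ge s+2$. All badges with smaller checkpoints are gone by time $m$, so $s<m$.

The times forgotten with smaller checkpoints are smaller than $s$. The times forgotten with checkpoints at least $c$ are larger than $m$. Thus $[s,m]$ is safe, and $(*)$ gives $|P(s,m)|\ge m+2$. Every agent $v$ is renamed in round $m$, and its new name contains $W_v(s,m)$. Hence $N(m)\ge m+2$.

Let $B(m)$ be the set of agents whose name at time $m$ is not in $X$. They have at least $m+2-k>0$ different names. For $t\in(m,c]$, let $B(t)$ be the set of agents $v$ such that $(w,m)$ reaches $(v,t)$ for some $w\in B(m)$. Equivalently, $v\in B(t)$ if $W_v(m,t)$ has a leaf outside $X$.

Every agent of $H$ has $K[m,m]=X$ at time $c$, so $B(c)$ is disjoint from $H$. As in Case 1, for every $t\in(m,c]$ there is an agent $v_t\in B(t)\setminus B(t-1)$.

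Every agent $v$ is renamed in round $c$. At that point only times smaller than $s$ have been lost, so the new name contains $W_v(m,c)$. This view determines the first $t$ for which $v\in B(t)$. Hence the agents $v_t$ have $c-m$ different names at time $c$, and these differ from the names of the agents of $B(m)$. All these agents lie outside $H$. This gives $(m+2-k)+(c-m)=c+2-k$ names. ∎

It follows that all outputs in step 5 are correct from time $2n-2$ on. If all inputs are equal, then every output is correct. Otherwise let $t\ge2n-2$. By Claims 2.1 and 3.3(1), every agent has $K[s,r]=P(s,r)$ for all its intact intervals with $r\le n-1$. By Claims 3.5 and 3.1, one of these sets is a certificate. The agent therefore selects an interval with $r\le n-1$, and its estimate is correct by Claim 3.1.

The next two claims prepare the implementation.

**Claim 3.6.** *At every time $t$ with $2n-2\le t\le c^*$, all agents are timed. At every time $t\ge c^*$, every agent is timed or dormant.*

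*Proof.* The second statement follows from Claim 3.3(3).

For the first, note that no holder of a final badge is dormant before time $2c^*$. If no partial badge ever has a dormant holder, then all bits are $1$ up to time $c^*$. Otherwise let $b=(c,X)$ be a partial badge that has a dormant holder at some time. Such a badge still has a holder at time $2c$. By Claim 3.4 we have $|H_b(c)|\ge c+1$, and so $c\le n-2$. Choose $b$ with $c$ as large as possible. Note that $c^*\ge4c$.

For $c\le t\le c^*$, let $C(t)$ be the set of timed agents that hold no badge with checkpoint at most $c$. Let $c<t\le c^*$, and suppose that $v$ has a source in $C(t-1)$. Then $v$ holds no such badge at time $t$. By the choice of $c$ it is not dormant, and so $v\in C(t)$.

In each of the rounds $c+1,\ldots,2c$ some agent drops $b$. This agent was not dormant, so it is timed and it enters $C$. Thus $|C(2c)|\ge c$. From then on $C$ grows in every round until it equals $V$. Hence $C(t)=V$ whenever $n+c\le t\le c^*$. Finally, $n+c\le2n-2$. ∎

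**Claim 3.7.** *We have $c^*<32n$. At every time $t\ge2c^*+n-1$, every agent is dormant and has lost all times in $(c^*/2,\,t-n+1)$.*

*Proof.* Consider a checkpoint $c$ with $2n\le c\le c^*$.

Suppose first that no agent holds a badge at time $c/4$. Then in round $c$ every agent is renamed and has $z<c/4$. It has $\kappa=1$ by Claim 3.6. By Claim 2.1 it has $K[c/2,c/2]=P(c/2,c/2)$, a set of size at most $n\le c/2$. All agents take the same badge, so $c^*=c$.

Suppose next that some agent holds a badge at time $c/4$. By Claim 2.1 all agents have $z\ge c/4$ in round $c$, so none of them takes a badge. The older badges are partial, and by Claim 3.4 they are gone by time $c/4+n-1\le c$. Hence no agent holds a badge at time $c$, and the first case applies to $4c$.

The least checkpoint that is at least $2n$ is smaller than $8n$. Therefore $c^*<32n$.

Now let $(c^*,X)$ be the final badge, and let $h=t-n+1\ge2c^*$. Consider an agent before step 3 of round $t$. If it has lost $h$, we are done by Claim 3.3(3). Otherwise it has $K[h,h]=P(h,h)$. This set has size $N(h)\ge N(c^*/2)\ge|X|$, so the agent forgets with a horizon of at least $h$. ∎

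**Removing the round number.** The actual state of an agent has one of three formats. In each format, the state and the number $t$ together determine the record of the agent at time $t$.

- A *timed* agent stores $t$ and its record.

- A *dormant* agent with badge $(c,X)$ has lost an interval $(c/2,h)$. Each of its intact intervals lies in $[0,c/2]$ or in the *window* $[h,t]$. It stores its name, its badge, and the part of its record that concerns $[0,c/2]$. It also stores the data of the window, with the times of the window named by their ranks, oldest first. When old times are erased, the ranks shift down. The agent stores neither $h$, nor $t$, nor $z=t-1$.

- Every other agent is *pending*. It stores the triple formed by its previous state, its outdegree and the multiset of states it received. Given $t$, its record can be computed from this triple by recursion. By Claim 3.3(3), a pending agent holds no badge.

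We check that an agent can compute its next state in the right format.

If some source is timed, the agent learns $t$. It reconstructs the records of all its sources and performs steps 1–5. The result is timed or dormant.

Suppose that no source is timed, and that all sources are dormant with the same badge. Then the agent rests and stays dormant. The windows of all sources end at time $t-1$, so the agent can align them at their ends. Its new window is the shortest of them, extended by one time. The times of the window are exactly the intact times that are at least $2c$. So steps 1–4 can be performed on ranks.

In the remaining case, no source is timed and the agent does not rest. It has $\kappa=0$ and takes no badge, so it is pending. It just stores the triple.

Step 5 uses only the order of the intact intervals, so timed and dormant agents can perform it. Pending agents give the default output. By Claim 3.6, no agent is pending at any time $t\ge2n-2$.

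**Theorem 3.8.** *There is a universal algorithm that uses no knowledge of $n$ and, in every connected network, stabilizes in $2n-2$ rounds and uses $O(n^5\log n)$ bits per agent.*

*Proof.* Only the memory bound remains to be shown. We store nested objects as directed acyclic graphs in which equal subobjects are shared.

Up to time $65n$, the whole execution creates $O(n^2)$ names and $O(n^3)$ views. Each of them takes $O(n\log n)$ bits, given pointers to its components. A record has $O(n^2)$ sets $K[s,r]$, each of at most $n$ pointers. A pending state refers to the states of at most $2n^2$ pairs of an agent and a time. The total is $O(n^5\log n)$ bits.

After time $65n$, all agents are dormant by Claim 3.7. A state then consists of data about the times up to $c^*<32n$ and a window of at most $n$ times. The window contains $O(n^3)$ views, and their leaves are names created by time $c^*$. The same bound applies. ∎

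Theorem 3.8 answers Open Problem 8 of [Vig24]. Its running time is optimal even among algorithms with unbounded memory [Vig24, Section 2.3].

If $\tau$ is known, the agents can treat $\tau$ consecutive rounds as one, as in [DV23]. They send the same state throughout, and they accumulate the messages and the outdegrees. This gives a universal algorithm for $\tau$-connected networks that stabilizes in $\tau(2n-2)$ rounds and uses $O(n^5\log(\tau n))$ bits.

## 4. Finite-State Computation in Disconnected Networks

We now assume that the network is $\tau$-connected, and that the agents know neither $n$ nor $\tau$.

### 4.1. Suspension Without a Clock

The algorithm of [DV24] suspends the updates of agents that agree. As a result the agents lose their synchronization. In Section 3 the round number could always be recovered, because a partial badge loses a holder in every round. This fails in a disconnected network. All agents may hold badges, not all the same, for a long time during which nobody counts the rounds.

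We therefore replace the round number by a timer that stops while an agent rests. The largest timer in the network advances in every round, except at checkpoints. We make the checkpoints sparse, and we show that the largest timer waits long only at checkpoints smaller than $4\tau$.

### 4.2. From Round Numbers to Timers

The *checkpoints* are now $16,256,65536,\ldots$, each being the square of the previous one. The state of an agent is just a *name*. Every name $\alpha$ has a *timer* $p(\alpha)$, and it may carry a *badge*, which we define below. The initial name is the input, and its timer is $0$.

Suppose that an agent has name $\alpha$ and outdegree $d$, and that it receives the multiset $M$ of names. If $\alpha$ and all members of $M$ carry the same badge, the agent keeps its name. Otherwise its new name is $(\alpha,d,M)$, with timer

$$1+\max\{p(\gamma):\gamma=\alpha\text{ or }\gamma\in M\}.$$

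The *ancestors* of a name are the name itself and the ancestors of its first component. A name *knows* all the names that occur in it, including itself. Below, $u$ ranges over the powers of two that are at least $8$.

**Definition 4.1.** Let $\alpha$ be a name, let $5u/4\le a<a'\le7u/4$, and let $X$ be the set of names with timer $a'$ that $\alpha$ knows. The pair $(X,a)$ is a *$u$-certificate* of $\alpha$ if $X$ is nonempty and the following conditions hold.

- Every $\xi\in X$ has an ancestor $\xi_p$ with timer $p$, for every $p\in[a,a']$. The names $\xi_a$, for $\xi\in X$, are distinct.
- For every $\xi\in X$ and $p\in(a,a']$, every name in the third component of $\xi_p$ equals $\eta_{p-1}$ for some $\eta\in X$.
- The following balance system is solvable. The number $d_\eta$ is the sum of the second components of the names $\eta_p$. The number $e_{\xi\eta}$ is the sum of the multiplicities of $\eta_{p-1}$ in the third component of $\xi_p$. Both sums range over $p\in(a,a']$.

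The *first* $u$-certificate of $\alpha$ is the one with lexicographically least $(a,a')$.

Outputs and badges are defined as follows.

- If $2u\le p(\alpha)<4u$ and $\alpha$ has a $u$-certificate, then the output is the estimate of its first $u$-certificate. Otherwise it is the default output.
- Suppose that $p(\alpha)=2u$ is a checkpoint, that $\alpha$ has a $u$-certificate, and that $\alpha$ has an ancestor with timer $p$ for every $p\in[5u/4,2u]$. Then $\alpha$ carries a badge, which consists of $2u$ and its first $u$-certificate. No other name carries a badge.

We say that the network *halts* when all agents carry the same badge. From then on no state changes.

**Claim 4.2.** *Let $(X,a)$ be a $u$-certificate. If every agent has a name in $X$ at some time, then the estimate of $(X,a)$ is correct. In particular, all outputs are correct once the network halts.*

*Proof.* The successive names of an agent have increasing timers, so every agent passes through exactly one $\xi\in X$. Let $y_\xi$ be the number of agents that pass through $\xi$. Different agents may do so at different times.

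Fix $\eta\in X$. In the rounds in which they acquire the names $\xi_p$ with $p\in(a,a']$, the agents receive in total $\sum_\xi e_{\xi\eta}y_\xi$ messages of the form $\eta_{p-1}$.

An agent that sends $\eta_{p-1}$ has the ancestor $\eta_a$, so it passes through $\eta$. The timer $p-1$ is not a checkpoint, so this agent is renamed in the same round. Its new name is $\eta_p$, which records its outdegree in that round. Hence only $d_\eta y_\eta$ such messages are ever sent. It follows that $d_\eta y_\eta\ge\sum_\xi e_{\xi\eta}y_\xi$, and Claim 2.2 shows that the estimate is correct.

Suppose that the network halts with the certificate $(X,a)$. Every agent then has an ancestor with timer $a'$. It knows this ancestor, which therefore belongs to $X$. ∎

Let $\hat p(t)$ be the largest timer at time $t$, and call an agent *leading* if its timer is $\hat p(t)$. The value $\hat p$ grows by at most $1$ in a round. If a leading agent carries no badge, then $\hat p$ grows in the next round, and this agent and its out-neighbors are leading after that round. Moreover, after every round the timer of an agent is at least the previous timer of each of its sources.

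**Claim 4.3.** *Suppose that $u\ge4\tau n$ and that $\hat p$ reaches $2u$. Then all agents reach timer $2u$ at the same time. From then on they all have the same first $u$-certificate, and its estimate is correct. If $2u$ is a checkpoint, the network halts.*

*Proof.* There is no checkpoint in $(u,2u)$, so $\hat p$ grows from $u+1$ to $2u$ without waiting. We have $\tau(n-1)\le u/4-1$. By Claim 2.1, all agents are leading when $\hat p=5u/4$. They remain leading until $\hat p=2u$. In particular, the names with a timer $p\in[5u/4,7u/4]$ are exactly the names that the agents have when $\hat p=p$.

During this period the number of different names never decreases. Consider $n$ consecutive blocks of $\tau$ rounds, starting at timer $5u/4$. They end by timer $3u/2$. In one of them, say from timer $a$ to timer $a'$, the number of names does not grow.

The set of all names with timer $a'$ satisfies the conditions of Definition 4.1 for this block. Indeed, its digraph is a quotient of the union of $\tau$ consecutive graphs, and the numbers of agents with each name form a positive solution.

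Since $u/4\ge\tau(n-1)$, at timer $2u$ every agent knows all names with timers in $[5u/4,7u/4]$. So from then on all agents have the same nonempty set of $u$-certificates. Their estimates are correct by Claim 4.2. No agent has skipped a timer in $[5u/4,2u]$. Hence, if $2u$ is a checkpoint, all agents carry the same badge. ∎

**Claim 4.4.** *Suppose that $\hat p$ first equals the checkpoint $c$ at time $t$. Then by time $t+\tau n$, either the network halts or $\hat p$ exceeds $c$. If $c\ge4\tau$, this happens by time $t+\tau$.*

*Proof.* Suppose that at some time all agents have timer $c$, and that $\hat p$ does not grow in the next $\tau$ rounds. Then no agent is renamed in these rounds. So all agents carry badges, and every arc of these rounds joins agents with equal badges. The union of these rounds is strongly connected, and hence the network has halted.

By Claim 2.1, all agents have timer at least $c$ at time $t+\tau(n-1)$. This proves the first statement.

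Now let $c\ge4\tau$. There is no checkpoint in $[c-\tau,c)$, so $\hat p(t-\tau+i)=c-\tau+i$ for all $i\in[0,\tau]$. Let $S$ be the set of leading agents at time $t-\tau$. They remain leading until time $t$. If $S=V$, then all agents have timer $c$ at time $t$, and the first paragraph applies.

Otherwise some arc leaves $S$ in one of these $\tau$ rounds, so some agent outside $S$ becomes leading. In the round in which it first does so, it skips a timer in $[c-\tau,c)$. This interval is contained in $[5c/8,c]$. The agent remains leading until time $t$, and then its name carries no badge. Hence $\hat p(t+1)=c+1$. ∎

**Theorem 4.5.** *There is a universal algorithm that uses no knowledge of $n$ or $\tau$ and, in every $\tau$-connected network, stabilizes in $O(\tau n\log\log4\tau)$ rounds and uses $O(\tau^2n^4\log(2\tau n))$ bits per agent. Its states eventually stop changing.*

*Proof.* Let $u_0$ be the least power of two that is at least $\max(8,4\tau n)$. Then $u_0\le8\tau n$. There are at most $\log\log4\tau$ checkpoints smaller than $4\tau$, and at most $\log\log(16\tau n)$ checkpoints smaller than $2u_0$. By Claim 4.4, within

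$$16\tau n+\tau n\log\log4\tau+\tau\log\log(16\tau n)=O(\tau n\log\log4\tau)$$

rounds either the network halts or $\hat p$ reaches $2u_0$.

In the first case the outputs are correct by Claim 4.2. In the second case, Claim 4.3 shows that all timers are at least $2u_0$ from then on. Every later output is the estimate of a first $u$-certificate for some $u\ge u_0$ such that $\hat p$ has reached $2u$. It is correct by Claim 4.3.

By Claims 4.3 and 4.4, the network halts at the latest at the first checkpoint that is at least $2u_0$. This checkpoint is at most $(16\tau n)^2$. Hence the whole execution creates $O(\tau^2n^3)$ names. Each of them takes $O(n\log(2\tau n))$ bits, given pointers to its components. ∎

The bound of Theorem 4.5 is within a factor $O(\log\log4\tau)$ of the lower bound $\tau(2n-6)$ of [DV23]. It improves asymptotically on the bound $\tau(2n^2+n)$ of [DV24] whenever $\log\log4\tau=o(n)$.

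## 5. Conclusions and Future Work

We showed that finite memory costs no time in connected anonymous networks of unknown size. The stabilization time of finite-state universal computation drops from $2n^2+n$ to the optimal $2n-2$ rounds. When $\tau$ is known it drops from $\tau(2n^2+n)$ to $\tau(2n-2)$. These bounds apply to exact average consensus and to every other function of the input frequencies, and they also hold in directed networks.

When $\tau$ is unknown, our bound is linear in $n$ but has an extra factor of $\log\log4\tau$. We do not know whether a finite-state algorithm can stabilize in $O(\tau n)$ rounds in this setting. We have not tried to minimize the exponents in the memory bounds. Finally, the agents of Section 3 update their windows forever, while those of Section 4 eventually stop changing their states. It remains open whether an algorithm whose states eventually stop changing can stabilize in $2n-2$ rounds in connected networks.

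## References

[BV02] P. Boldi and S. Vigna. Universal dynamic synchronous self-stabilization. *Distributed Computing* 15, 2002.

[CP22] B. Charron-Bost and L. Penet de Monterno. Self-stabilizing clock synchronization in dynamic networks. In *OPODIS*, 2022.

[DV22] G. A. Di Luna and G. Viglietta. Computing in anonymous dynamic networks is linear. In *FOCS*, 2022. arXiv:2204.02128.

[DV23] G. A. Di Luna and G. Viglietta. Optimal computation in anonymous dynamic networks. arXiv:2207.08061. Preliminary version in *DISC*, 2023.

[DV24] G. A. Di Luna and G. Viglietta. Universal finite-state and self-stabilizing computation in anonymous dynamic networks. In *OPODIS*, 2024. The bounds quoted are from the revised version, arXiv:2409.00688.

[DV26] G. A. Di Luna and G. Viglietta. Computation in anonymous directed dynamic networks: exact worst-case termination time and network-wise intractability. arXiv:2611.01761, 2026.

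[HOT11] J. M. Hendrickx, A. Olshevsky, and J. N. Tsitsiklis. Distributed anonymous discrete function computation. *IEEE Transactions on Automatic Control* 56, 2011.

[KLO10] F. Kuhn, N. Lynch, and R. Oshman. Distributed computation in dynamic networks. In *STOC*, 2010.

[Lam78] L. Lamport. Time, clocks, and the ordering of events in a distributed system. *Communications of the ACM* 21, 1978.

[NOOT09] A. Nedić, A. Olshevsky, A. Ozdaglar, and J. N. Tsitsiklis. On distributed averaging algorithms and quantization effects. *IEEE Transactions on Automatic Control* 54, 2009.

[Pit07] N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Logical Methods in Computer Science* 3(3:5), 2007.

[Vig24] G. Viglietta. History trees and their applications. In *SIROCCO*, 2024. arXiv:2404.02673.
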